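# Transformations of quantum Lévy processes without stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schürmann, Skeide and Volkwardt showed that infinitesimal convolution products transform a stationary Lévy process on one \*-bialgebra into a Lévy process on another. We treat all continuous processes with independent increments, on arbitrary \*-bialgebras. We prove that every such process has bounded variation after conjugation by a continuous path of characters. Its infinitesimal convolution products converge, uniformly in time, if and only if those of this deterministic path do. This is always the case for finite $p$-variation with $p<2$, and can fail for $p=2$. We also identify the Hilbert space of the transform, characterise reversibility for $p<2$, and classify continuous convolution hemigroups of states.

## 1. Introduction

### 1.1 Known results

Let $(B,\Delta,\delta)$ and $(C,\Lambda,\lambda)$ be \*-bialgebras, and let $\kappa:C\to B$ be a unital \*-homomorphism with $\delta\kappa=\lambda$. Let $j$ be a stationary Lévy process on $B$ with generator $\psi$ and cyclic vector $\Omega$. The theorem of Schürmann, Skeide and Volkwardt [SSV, Theorem 3.5] says that
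$$(j_{t_0,t_1}\kappa)\star\dots\star(j_{t_{m-1},t_m}\kappa)(c)\,\Omega$$
converges under refinement of the partition, and that the limits define a Lévy process on $C$ with generator $\psi\kappa$. If $\kappa$ is surjective, a second transformation recovers $j$. This reproves Schürmann's Fock space realisation [Sch], with cyclic vacuum.

The method was later adapted to dual groups and free independence [SV, Vo], and there are Trotter product formulae for quantum stochastic cocycles [LS, Lin]. These results are time-homogeneous. Without stationarity, Ji, Sahu and Sinha [JSS] realised unitary Gaussian processes on Fock space, assuming Lipschitz expectations. They allow an infinite-dimensional initial space, which is outside our setting.

For classical processes on a Lie group, Feinsilver [Fe] showed that continuity suffices for a structure theory, once a drift of possibly infinite variation is removed; see also [HP, Lia]. Theorem A below is a noncommutative counterpart of his centring. To my knowledge, neither such a centring theorem nor a non-stationary transformation theorem was known for general \*-bialgebras.

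### 1.2 Definitions

No finiteness assumption is made on $B$ or $C$. Put $B_0=\ker\delta$.

- A *character* is a unital \*-homomorphism $B\to\mathbb C$.
- A *character path* is a pointwise continuous family $g_t$ of convolution-invertible characters with $g_0=\delta$. The inverses again form a character path.
- A *drift* is a hermitian functional $X$ with $X(bb')=X(b)\delta(b')+\delta(b)X(b')$.
- A *generator* is a hermitian functional that vanishes at $1$ and is nonnegative on $b^*b$ for $b\in B_0$.

Fix $T>0$, put $S=\{(s,t):0\le s\le t\le T\}$, and identify $(s,t)$ with the interval $I=[s,t]$. A **process** on $B$ is a family of unital \*-homomorphisms $j_{s,t}$ from $B$ to the adjointable operators on a pre-Hilbert space $D$ with unit vector $\Omega$, subject to the following conditions. Write $\varphi_I=\langle\Omega,j_I(\cdot)\Omega\rangle$.

**(P1)** $j_{r,s}\star j_{s,t}=j_{r,t}$ and $j_{t,t}=\delta(\cdot)1$.

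**(P2)** For non-overlapping intervals $I_1,\dots,I_m$, the ranges of the $j_{I_i}$ commute with each other, and $\langle\Omega,j_{I_1}(b_1)\cdots j_{I_m}(b_m)\Omega\rangle=\prod_i\varphi_{I_i}(b_i)$.

**(P3)** $\varphi_{s,t}(b)$ is continuous on $S$ for every $b$.

We always take $D$ to be generated from $\Omega$ by the process. Its completion is $H$.

A *gauge* is a function $\omega(s,t)=w(t)-w(s)$ with $w$ continuous and nondecreasing. We write $x_{s,t}=O(\omega^\theta)$ if $\|x_{s,t}\|\le\omega(s,t)^\theta$ for some gauge. We write $o(\omega^\theta)$ if this holds with an extra bounded factor $\varepsilon(t-s)$, where $\varepsilon(h)\to0$ as $h\to0$. The gauge may change from one occurrence to the next. Note that $O(\omega^{\theta'})$ implies $o(\omega^\theta)$ for $\theta'>\theta$.

The process has **finite $p$-variation** if $\varphi_{s,t}(b)-\delta(b)=O(\omega^{1/p})$ for every $b$. Stationary processes have finite $1$-variation.

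Let a partition $\alpha$ of $[0,T]$ cut $[s,t]$ into cells $I_1,\dots,I_m$, in increasing order. For a family of maps $f_I$ from a coalgebra to an algebra, put
$$f^\alpha_{s,t}=f_{I_1}\star\dots\star f_{I_m}.$$
We use the same notation for ordered products of matrices.

Lemma 3 shows that, for every process, the limit
$$Z_{s,t}(b)=\lim_{\text{mesh}\to0}\sum_i\big(j_{I_i}(b)\Omega-\varphi_{I_i}(b)\Omega\big)\tag{1}$$
exists in $H$. Let $K$ be the closed span of all $Z_I(b)$, and $K_\kappa$ the closed span of all $Z_I(\kappa c)$. The symmetric Fock space over $K$ is $\Gamma(K)$.

### 1.3 New results

**Theorem A (centring).** *For every process $j$ there is a character path $g$ such that $g_s\star j_{s,t}\star g_t^{-1}$ is a process of finite $1$-variation. If $B$ has no nonzero drift, one can take $g_t=\delta$.*

**Theorem B (exact transformation theorem).** *Let $j$ be any process, let $g$ be as in Theorem A, and put $\gamma_{s,t}=g_s^{-1}\star g_t$. Fix $(C,\kappa)$ and a net of partitions $\alpha$ with mesh tending to $0$. The following are equivalent, where convergence means uniform convergence on $S$ for each $c\in C$.*

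*(a) The vectors $(j\kappa)^\alpha_{s,t}(c)\Omega$ converge in norm.*

*(b) The numbers $(\varphi\kappa)^\alpha_{s,t}(c)$ converge.*

*(c) The numbers $(\gamma\kappa)^\alpha_{s,t}(c)$ converge.*

*It suffices to check (c) on a set generating $C$ as a \*-algebra. When these conditions hold, so do the following.*

*(i) There is a unique process $k$ on $C$, over a subspace $D_k\subset H$, such that for arbitrary, possibly overlapping, intervals*
$$(j\kappa)^\alpha_{I_1}(c_1)\cdots(j\kappa)^\alpha_{I_m}(c_m)\Omega\longrightarrow k_{I_1}(c_1)\cdots k_{I_m}(c_m)\Omega .$$

*(ii) The processes $j$ and $k$ extend to a common invariant domain, and $(j\kappa)^\alpha_I(c)\xi\to k_I(c)\xi$ for every $\xi\in D$.*

*(iii) There is a unitary $H\cong\Gamma(K)$, depending only on $j$, which takes $\Omega$ to the vacuum and $\overline{D_k}$ onto $\Gamma(K_\kappa)$. Thus $D_k$ is dense in $H$ if and only if $K_\kappa=K$.*

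**Theorem C (automatic convergence, reversal and sharpness).**

1. *If $B$ or $C$ has no nonzero drift, then (a)–(c) hold for every process, every $\kappa$ and every net.*
2. *Let $j$ have finite $p$-variation, $1\le p<2$. Then its generating path $\Psi_t=\lim\sum_i(\varphi_{I_i}-\delta)$ exists, the limit being over partitions of $[0,t]$. Conditions (a)–(c) hold for every $(C,\kappa)$ and every net. The transform $k$ is independent of the net, has finite $p$-variation, and has generating path $\Psi_t\kappa$.*
3. *In the situation of 2, let $\sigma:B\to C$ be linear with $\lambda\sigma=\delta$. Then the reverse products $(k\sigma)^\alpha_I(b)\Omega$ converge. Their limit is $j_I(b)\Omega$ for all $I$ and $b$ if and only if $\Psi\kappa\sigma=\Psi$ and $Z\kappa\sigma=Z$. In particular, any linear right inverse of $\kappa$ recovers $j$.*
4. *Convergence can fail for $p=2$, even if every $\varphi_{s,t}(b)$ is $\frac12$-Hölder.*

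Part 1 applies, for example, to any \*-bialgebra generated by projections, such as that of a quantum permutation group. By Theorem A and part 2, the centred version of any process admits all transformations.

**Corollary D.** *The continuous convolution hemigroups of states on $B$ are exactly the families*
$$\varphi_{s,t}=g_s^{-1}\star\Big(\lim_{\mathrm{mesh}\to0}\exp_\star(\Psi_{t_1}-\Psi_{t_0})\star\dots\star\exp_\star(\Psi_{t_m}-\Psi_{t_{m-1}})\Big)\star g_t ,$$
*where $s=t_0<\dots<t_m=t$, $g$ is a character path, and $\Psi$ is a path of functionals, pointwise continuous and of bounded variation, whose increments are generators. Each is realised on a symmetric Fock space with cyclic vacuum.*

**The stationary case.** Here $\Psi_t=t\psi$, and $Z_I(b)$ is identified with $1_I\otimes\eta(b)$, where $\eta$ is the cocycle of $\psi$. Theorem C then gives the forward and reverse transformations of [SSV]. By Theorem B(iii), $D_k$ is dense exactly when $\eta(\kappa C)$ is dense in $\eta(B)$.

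This also corrects a detail. The arXiv version of [SSV] asserts, without assuming $\kappa$ surjective, that $D_k$ is dense in the closed span of the vectors $j_{I_1}(\kappa c_1)\cdots j_{I_m}(\kappa c_m)\Omega$ with consecutive $I_i$. Take Brownian motion on $\mathbb C[x]$ and $\kappa:\mathbb C[y]\to\mathbb C[x]$, $y\mapsto x^2$, with $x,y$ self-adjoint and primitive. Then $\eta\kappa=0$, so $D_k=\mathbb C\Omega$, whereas $j_{0,t}(x^2)\Omega\notin\mathbb C\Omega$ for $t>0$.

### 1.4 Standard facts used

By the fundamental theorem on coalgebras, every finite subset of a coalgebra lies in a finite-dimensional subcoalgebra. Hence a coalgebra is spanned by the entries of *corepresentation matrices* $v$, which satisfy $\Delta v_{kl}=\sum_iv_{ki}\otimes v_{il}$ and $\delta(v)=1$. For these, $(f\star f')(v)=f(v)f'(v)$.

We use the Schoenberg correspondence [Sch]: $\exp_\star\psi$ is a state whenever $\psi$ is a generator.

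We also use two facts from Young integration [Ly, FV].

**(Y1)** Let $a:S\to\mathbb C$ be continuous, with $|a_{r,t}-a_{r,s}-a_{s,t}|\le\omega(r,t)^\theta$ for a gauge $\omega$ and some $\theta>1$. Then the Riemann sums of $a$ over $[0,t]$ converge to a continuous function $V_t$, and $a_{s,t}=V_t-V_s+O(\omega^\theta)$.

**(Y2)** Let $V$ be matrix-valued with $V_t-V_s=O(\omega^{1/p})$ and $1\le p<2$. The equation $dP=P\,dV$ has a continuous propagator satisfying $P_{r,s}P_{s,t}=P_{r,t}$ and $P_{s,t}=1+V_t-V_s+O(\omega^{2/p})$.

## 2. Products of independent matrices

Fix a process $j$. Let $\mathcal A_I$ be the algebra generated by the $j_J(B)$ with $J\subset I$. Put $H_I=\overline{\mathcal A_I\Omega}$ and $H_I^\circ=H_I\ominus\mathbb C\Omega$.

By (P1) and (P2), the map $x\Omega\otimes y\Omega\mapsto xy\Omega$ extends to a unitary $H_{r,s}\otimes H_{s,t}\to H_{r,t}$. We write it as an associative product and identify $\Omega$ with $1$. For a partition of $I$ into cells $I_1,\dots,I_m$,
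$$H_I=\bigoplus_{\nu\subset\{1,\dots,m\}}\ \bigotimes_{i\in\nu}H^\circ_{I_i}.\tag{2}$$
Matrices of vectors carry the Hilbert–Schmidt norm, which is submultiplicative for this product.

**Lemma 1.** *Let $x_i,y_i\in M_n(H_{I_i}^\circ)$ satisfy $\|x_i\|^2,\|y_i\|^2\le\mu_i$, and put $\mu=\sum\mu_i$. Then*
$$\Big\|\prod(1+x_i)-1-\sum x_i\Big\|^2\le e^\mu-1-\mu,\tag{3}$$
$$\Big\|\prod(1+x_i)-\prod(1+y_i)\Big\|^2\le e^{2\mu}\sum\|x_i-y_i\|^2.\tag{4}$$

*Proof.* The ordered products $x_\nu=\prod_{i\in\nu}x_i$ lie in different summands of (2), and $\|x_\nu\|^2\le\prod_{i\in\nu}\mu_i$. This gives (3). Telescoping, Cauchy–Schwarz and $|\nu|\le2^{|\nu|-1}$ give
$$\|x_\nu-y_\nu\|^2\le\sum_{i\in\nu}\|x_i-y_i\|^2\prod_{l\in\nu\setminus\{i\}}2\mu_l .$$
Summing over $\nu$ gives (4). ∎

An *additive family* is a family $N_I\in M_n(H_I^\circ)$ with $N_{r,t}=N_{r,s}+N_{s,t}$ and $N=O(\omega^{1/2})$. Its increments are orthogonal, so $\mu(I)=\|N_I\|^2$ is a gauge. Orthogonality also shows that, for continuous matrix functions $Q,Q'$, the Riemann sums for $\int_s^tQ\,dN\,Q'$ converge. The integral is an additive family, and
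$$\int_s^tQ\,dN\,Q'=Q_sN_{s,t}Q'_t+o(\omega^{1/2}).\tag{5}$$

The products $\prod_i(1+N_{I_i})$ over partitions of $I$ converge as the mesh tends to $0$. Indeed, by (3), refining a partition changes its $i$-th factor by an element of $M_n(H_{I_i}^\circ)$ of norm at most $\mathrm{const}\cdot\mu(I_i)$. By (4), the product changes by at most $\mathrm{const}\cdot\max_i\mu(I_i)^{1/2}$.

Call the limit $\mathcal E_I(N)$. Then $\mathcal E_I(N)-1\in M_n(H_I^\circ)$, and
$$\mathcal E_{r,s}\mathcal E_{s,t}=\mathcal E_{r,t},\qquad\|\mathcal E_I(N)-1-N_I\|^2\le e^{\mu(I)}-1-\mu(I).\tag{6}$$
In particular, $\mathcal E(N)$ is norm continuous on $S$.

A *germ* is a continuous map $a:S\to M_n(\mathbb C)$ with $a_{t,t}=1$. A germ $P$ is *multiplicative* if $P_{r,s}P_{s,t}=P_{r,t}$. Such a germ is invertible near the diagonal, hence everywhere, so $P_{s,t}=P_s^{-1}P_t$ with $P_t=P_{0,t}$.

Fix a net of partitions with mesh tending to $0$. Call a germ $a$ *integrable* if $a^\alpha$ converges uniformly on $S$ along this net.

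**Lemma 2.** *Let $a$ be an integrable germ with limit $P$. Then $P$ is a multiplicative germ, and the following hold.*

*(a) Let $a'$ be a germ with $a'_{s,t}-a_{s,t}=V_t-V_s+o(\omega)$, where $V$ is continuous and of bounded variation. Then $a'$ is integrable. If $V=0$, its limit is $P$.*

*(b) Let $Y_I=a_I+y_I$, where $y_I\in M_n(H_I^\circ)$ and $y=N+o(\omega^{1/2})$ for an additive family $N$. Then $Y^\alpha$ converges uniformly to*
$$\overline Y_{s,t}=P_s^{-1}\,\mathcal E_{s,t}(N^P)\,P_t,\qquad N^P=\int P\,dN\,P^{-1}.\tag{7}$$
*Moreover, $\overline Y=P+N+o(\omega^{1/2})$.*

*Proof.* Each $a^\alpha$ is a germ, hence so is $P$. The products $a^\alpha_{r,s}a^\alpha_{s,t}$ and $a^\alpha_{r,t}$ differ by the splitting of at most one factor. Both versions of that factor tend to $1$, and the products on either side are eventually bounded. So $P$ is multiplicative.

Let $\alpha$ cut $[s,t]$ into cells $I_i=[t_{i-1},t_i]$, and put $R_i=P_s\,a^\alpha_{s,t_i}$. Then $R_i-P_{t_i}\to0$ uniformly in $s,t,i$, so eventually every $R_i$ is invertible. Since $R_{i-1}a_{I_i}=R_i$, any perturbation $e$ satisfies
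$$(a+e)^\alpha_{s,t}=P_s^{-1}\prod_{i=1}^m\big(1+R_{i-1}e_{I_i}R_i^{-1}\big)\,R_m.\tag{8}$$

For (b), take $e=y$. By (5) and (6), there are a gauge $\omega$ and numbers $\varepsilon_\alpha\to0$, independent of $s,t,i$, with
$$\big\|1+R_{i-1}y_{I_i}R_i^{-1}-\mathcal E_{I_i}(N^P)\big\|^2\le\varepsilon_\alpha\,\omega(I_i).$$
By (4), the product over $i$ in (8) tends uniformly to $\mathcal E_{s,t}(N^P)$. The expansion of $\overline Y$ follows from (5) and (6).

For (a), take $e=a'-a$. Let $U$ be the propagator given by (Y2), with $p=1$, for the path $\int_0^tP\,dV\,P^{-1}$. As before,
$$\|1+R_{i-1}e_{I_i}R_i^{-1}-U_{I_i}\|\le\varepsilon_\alpha\,\omega(I_i).$$
In operator norm, telescoping gives
$$\Big\|\prod(1+x_i)-\prod(1+x_i')\Big\|\le e^{\sum(\|x_i\|+\|x_i'\|)}\sum\|x_i-x'_i\|.$$
Hence $(a')^\alpha_{s,t}\to P_s^{-1}U_{s,t}P_t$ uniformly. If $V=0$, then $U=1$. ∎

## 3. Linearisation

The next lemma shows that variances are always controlled by a gauge, however irregular the means are. Extracting an additive part by projection onto the first chaos is a standard idea for continuous tensor products; see [Ts].

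**Lemma 3.** *For every $b\in B$ the limit (1) exists and is an additive family, and*
$$j_I(b)\Omega=\varphi_I(b)\Omega+Z_I(b)+o(\omega^{1/2}).\tag{9}$$
*Consequently, for all $b_1,\dots,b_m\in B$,*
$$\varphi_I(b_1\cdots b_m)=\varphi_I(b_1)\cdots\varphi_I(b_m)+O(\omega).\tag{10}$$

*Proof.* Let $v$ be a corepresentation matrix. Then $P=\varphi(v)$ is a multiplicative germ. Define $y_{s,t}\in M_n(H_{s,t}^\circ)$ by
$$1+y_{s,t}=P_s\,(j_{s,t}(v)\Omega)\,P_t^{-1}.$$
By (P1), $1+y$ is multiplicative. Thus
$$y_{0,t}=y_{0,s}+y_{s,t}+y_{0,s}y_{s,t},$$
and the three terms are orthogonal. The function $w(t)=\|y_{0,t}\|^2$ is continuous by (P3), because $\langle j_I(b)\Omega,j_I(b')\Omega\rangle=\varphi_I(b^*b')$. Therefore
$$\|y_{s,t}\|^2\le w(t)-w(s)=:\omega(s,t),$$
and $\omega$ is a gauge.

For a partition of $I$, the sum $\sum_iy_{I_i}$ is the entrywise projection of $y_I=\prod(1+y_{I_i})-1$ onto $\bigoplus_iH^\circ_{I_i}$. These projections decrease under refinement, so the sums converge. Their limits $N_I$ form an additive family, and $y=N+O(\omega)$ by (3). By (5),
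$$j_I(v)\Omega-\varphi_I(v)\Omega=\int_IP^{-1}\,dN\,P+o(\omega^{1/2}).$$

The entries of corepresentation matrices span $B$. So for every $b$, (9) holds with some additive family in place of $Z(b)$. The errors on different cells are orthogonal, so their sum tends to $0$ with the mesh. Hence that family is given by (1).

Finally, put $x_I(b)=j_I(b)\Omega-\varphi_I(b)\Omega$. Then
$$\varphi_I(bb')-\varphi_I(b)\varphi_I(b')=\langle x_I(b^*),x_I(b')\rangle=O(\omega),$$
and (10) follows by induction. ∎

## 4. Proof of Theorem A

By (10), $\varphi_I$ satisfies the equations of a character up to $O(\omega)$. We use this to centre it on each finite-dimensional subcoalgebra, and then make the choices compatible.

### 4.1 Preliminaries

The self-adjoint part $B_{\rm sa}$ is a real coalgebra, and its real dual is the space of hermitian functionals on $B$. In this section $E,F,F',F_0,F_1$ denote nonzero finite-dimensional real subcoalgebras of $B_{\rm sa}$.

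Let $A_F$ be the real dual algebra of $F$, with unit $1=\delta|_F$. Restriction maps are algebra homomorphisms. We omit $\star$ and write $\varphi_t=\varphi_{0,t}$, which is invertible in each $A_F$.

In any bialgebra, the derivations at the counit form a Lie algebra, and their convolution exponentials are multiplicative. Both facts follow from the identity $X\circ\mathrm{mult}=X\otimes\delta+\delta\otimes X$, since multiplication is a coalgebra map.

Let $\mathfrak g$ be the real Lie algebra of drifts, and let $\mathfrak g_F\subset A_F$ be its image under restriction. A *$\mathfrak g_F$-path* is a path starting at $1$ in the connected Lie subgroup of $A_F^\times$ with Lie algebra $\mathfrak g_F$, continuous for the Lie group topology of that subgroup. Equivalently, it starts at $1$ and, on each cell $[r,r']$ of a sufficiently fine partition, has the form
$$g_t=g_re^{U_t},\qquad U_t=\log(g_r^{-1}g_t)\in\mathfrak g_F,$$
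with $U$ continuous and $\log$ given by its power series. Products, inverses and restrictions of such paths are again such paths.

Let $L\subset B_{\rm sa}$ be a subcoalgebra of any dimension. A *centring on $L$* is a family $g_t$ of real functionals on $L$ such that, for every $F\subset L$:

- $g|_F$ is a $\mathfrak g_F$-path;
- $t\mapsto\varphi_tg_t^{-1}$ has bounded variation in $A_F$.

If $L$ is finite-dimensional, it suffices to check $F=L$.

### 4.2 The equations of a character

Let $B_{\rm ab}$ be the quotient of $B$ by its commutator ideal. Its self-adjoint part is a commutative real bialgebra. The symmetric algebra $\operatorname{Sym}F$ is the algebra of real polynomial functions on $A_F$, and it is a bialgebra with $(\Delta f)(x,y)=f(xy)$. The natural homomorphism $\operatorname{Sym}F\to(B_{\rm ab})_{\rm sa}$ is a bialgebra map, so its kernel $J_F$ is a bi-ideal. Put
$$M_F=\{x\in A_F:f(x)=0\text{ for all }f\in J_F\},$$
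$$\mathfrak h_F=\{X\in A_F:Df(1)X=0\text{ for all }f\in J_F\}.$$
These are, respectively, the real characters and the derivations at the counit of the bialgebra $\operatorname{Sym}F/J_F$. Hence $M_F$ is a monoid, $\mathfrak h_F$ is a Lie algebra, and $\exp\mathfrak h_F\subset M_F$.

We have
$$f(\varphi_I|_F)=O(\omega)\qquad\text{for every }f\in J_F.\tag{11}$$
To see this, order the factors in each monomial of $f$ and multiply them in $B$. This gives an element $\tilde f$ of the commutator ideal. By (10), $f(\varphi_I|_F)=\varphi_I(\tilde f)+O(\omega)$. Again by (10), $\varphi_I$ is $O(\omega)$ on each element $b_1(b_2b_3-b_3b_2)b_4$.

Choose a finite tuple $\mathbf f$ of elements of $J_F$ with $\ker D\mathbf f(1)=\mathfrak h_F$, and a linear complement $\mathfrak m$ of $\mathfrak h_F$ in $A_F$. The map $(X,U)\mapsto(1+X)e^U$ is a diffeomorphism from a neighbourhood of $0$ in $\mathfrak m\times\mathfrak h_F$ onto a neighbourhood of $1$. There is $c_0>0$ such that
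$$\big|\mathbf f\big((1+X')^{-1}(1+X)e^U\big)\big|\ge c_0|X-X'|\tag{12}$$
for all small $X,X'\in\mathfrak m$ and $U\in\mathfrak h_F$. Indeed, the smooth function inside the norm vanishes when $X=X'$, and its $X$-derivative at the origin is the injective map $D\mathbf f(1)|_{\mathfrak m}$. Taking $X'=0$ shows in particular that
$$\text{every element of }M_F\text{ sufficiently near }1\text{ lies in }\exp\mathfrak h_F.\tag{13}$$

**Lemma 4.** *For every $F$ there is $F'\supset F$ with $\mathfrak h_{F'}|_F\subset\mathfrak g_F$.*

*Proof.* The drifts are the hermitian functionals vanishing on the \*-invariant subspace $\mathbb C1+B_0^2$. So the annihilator of $\mathfrak g_F$ in $F$ is $F\cap(\mathbb C1+B_0^2)$.

Let $b$ lie in this annihilator. Modulo commutators, $b=r1+\sum r_{kl}b_kb_l$ with real coefficients and self-adjoint $b_k\in B_0$. If $F'$ contains $F$ and the $b_k$, then the polynomial
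$$x\mapsto x(b)-r-\sum r_{kl}\,x(b_k)x(b_l)$$
belongs to $J_{F'}$. Its derivative at $1$ is $X\mapsto X(b)$, so $\mathfrak h_{F'}$ annihilates $b$. Choose $F'$ to work for a basis of the annihilator. ∎

### 4.3 Centring in finite dimensions

**Lemma 5.** *Every $F$ has a centring.*

*Proof.* Take $F'$ from Lemma 4, and work in $A_{F'}$ with the corresponding $\mathbf f$ and $\mathfrak m$. For small $t-s$, write
$$\varphi_{s,t}=(1+X_{s,t})e^{U_{s,t}}.$$
By (11) and (12), $|X_{s,t}|\le\omega(s,t)$ for some gauge $\omega$.

Fix a short interval $[r,r']$, and on it put $X_t=X_{r,t}$ and $y_t=e^{U_{r,t}}$. For $r\le s\le t\le r'$, the identity $\varphi_{r,t}=\varphi_{r,s}\varphi_{s,t}$ becomes
$$(1+X_s)^{-1}(1+X_t)=y_s(1+X_{s,t})e^{U_{s,t}}y_t^{-1}.$$
The right side is within $\mathrm{const}\cdot\omega(s,t)$ of $y_se^{U_{s,t}}y_t^{-1}$. That element lies in $M_{F'}$, where $\mathbf f$ vanishes. Since $\mathbf f$ is Lipschitz on bounded sets, (12) with $U=0$ gives
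$$|X_t-X_s|\le\mathrm{const}\cdot\omega(s,t).$$
Thus $X_t$ has bounded variation on $[r,r']$.

Divide $[0,T]$ into finitely many such intervals. Put $g_0=1$ and, successively, $g_t=g_ry_t$ on $[r,r']$. There
$$\varphi_tg_t^{-1}=\varphi_r(1+X_t)g_r^{-1},$$
which has bounded variation. By Lemma 4, $g|_F$ is a $\mathfrak g_F$-path. ∎

**Lemma 6.** *If $F_0\subset F_1$, every centring $g$ on $F_0$ extends to a centring on $F_1$.*

*Proof.* Let $h$ be any centring on $F_1$. In $A_{F_0}$, the path
$$\ell_t=h_tg_t^{-1}=(\varphi_th_t^{-1})^{-1}(\varphi_tg_t^{-1})$$
is a $\mathfrak g_{F_0}$-path of bounded variation. On short intervals, $\ell_t=\ell_re^{U_t}$, where $U_t=\log(\ell_r^{-1}\ell_t)$ has bounded variation.

Choose a linear section $\tau$ of the surjection $\mathfrak g_{F_1}\to\mathfrak g_{F_0}$. Put $\hat\ell_0=1$ and, successively, $\hat\ell_t=\hat\ell_re^{\tau U_t}$. This is a $\mathfrak g_{F_1}$-path of bounded variation that restricts to $\ell$. The path $\hat\ell^{-1}h$ restricts to $g$, and
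$$\varphi_t(\hat\ell_t^{-1}h_t)^{-1}=(\varphi_th_t^{-1})\hat\ell_t$$
has bounded variation. ∎

### 4.4 Centring on all of $B$

Order centrings by extension. The union of a chain of centrings is a centring. By Lemma 5 and Zorn's lemma there is a maximal centring $g$, defined on some $L$. We show that every $E$ is contained in $L$.

For $F\subset L$, put
$$\mathfrak n_F=\{X|_E:X\in\mathfrak g,\ X|_F=0\}.$$
These finite-dimensional spaces decrease as $F$ grows. Choose $F_0\subset L$ minimising the dimension. Then $\mathfrak n_F=\mathfrak n_{F_0}$ whenever $F_0\subset F\subset L$.

*Claim.* For such $F$, if $U\in\mathfrak g_F$ and $W\in\mathfrak g_{F_0+E}$ agree on $F_0$, then they are the restrictions of a unique element of $\mathfrak g_{F+E}$.

Lift them to drifts $\tilde U$ and $\tilde W$. Then $(\tilde W-\tilde U)|_E\in\mathfrak n_{F_0}=\mathfrak n_F$. So some drift $X$ vanishes on $F$ and equals $\tilde W-\tilde U$ on $E$. The restriction of $\tilde U+X$ to $F+E$ is the required element. It is clearly unique, and therefore depends linearly on $(U,W)$. This proves the claim.

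By Lemma 6, extend $g|_{F_0}$ to a centring $h$ on $F_0+E$. Let $F_0\subset F\subset L$. On short intervals, $\log(g_r^{-1}g_t|_F)$ and $\log(h_r^{-1}h_t)$ agree on $F_0$. Glue them by the claim, exponentiate and concatenate. This gives a $\mathfrak g_{F+E}$-path restricting to both $g|_F$ and $h$. It is a centring, because bounded variation can be tested on $F$ and $E$ separately.

These centrings are compatible as $F$ varies, since they are determined by their restrictions to $F$ and $E$. They therefore extend $g$ to $L+E$. Maximality gives $E\subset L$, so $L=B_{\rm sa}$.

Extend $g_t$ complex-linearly to $B$. On each $F$ it is a finite product of exponentials of drifts, so it is invertible and agrees there with a character of $B$. Choosing $F$ whose complex span contains $1,b,b',bb'$ shows that $g_t$ is a character. Hence $g$ is a character path.

The map $g_s\star j_{s,t}\star g_t^{-1}$ is $j_{s,t}$ composed with a \*-automorphism of $B$, and these maps form a process on $D$. Its expectations are $q_s^{-1}q_t$, where $q_t=\varphi_tg_t^{-1}$ is continuous and of bounded variation in every $A_F$. So it has finite $1$-variation. If $\mathfrak g=0$, the construction gives $g_t=\delta$. ∎

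## 5. Proof of Theorem B

### The equivalence

Taking the inner product with $\Omega$ shows that (a) implies (b).

Assume (b), and let $v$ be a corepresentation matrix of $C$. By (9), Lemma 2(b) applies with
$$Y=j(\kappa v)\Omega,\qquad a=\varphi(\kappa v),\qquad N=Z(\kappa v).$$
This proves (a). Denote the limits in (a) and (b) by $\vartheta_I(c)\in H_I$ and $\chi_I(c)$. Then $\vartheta(v)$ is given by (7), so $\vartheta_I(c)$ is continuous in $I$. Moreover,
$$\vartheta_I(c)=\chi_I(c)\Omega+Z_I(\kappa c)+o(\omega^{1/2}).\tag{14}$$

To compare (b) and (c), put $q_t=\varphi_t\star g_t^{-1}$. By the choice of $g$, it has bounded variation on each finite-dimensional subcoalgebra of $B$. There
$$\varphi_{s,t}-\gamma_{s,t}=\varphi_s^{-1}\star(q_t-q_s)\star g_t=\int_s^t\varphi_r^{-1}\star dq_r\star g_r+o(\omega).$$
Apply Lemma 2(a) in both directions. The germ $\varphi(\kappa v)$ is integrable if and only if $\gamma(\kappa v)$ is, so (b) and (c) are equivalent.

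The functionals $(\gamma\kappa)^\alpha_I$ are characters. So (c) need only be checked on generators.

### Proof of (i)

Put $k^\alpha=(j\kappa)^\alpha$. Each $k_I^\alpha$ is a unital \*-homomorphism, by the commutation in (P2).

Given $I_1,\dots,I_m$, choose a partition $0=r_0<\dots<r_l=T$ containing their endpoints, with cells $J_1,\dots,J_l$. Let $\iota_I:C\to C^{\otimes l}$ place the iterated coproduct in the factors with $J_i\subset I$, and $1$ in the other factors. If $I$ is a point, let $\iota_I=\lambda(\cdot)1$. We claim that
$$\lim_\alpha k^\alpha_{I_1}(c_1)\cdots k^\alpha_{I_m}(c_m)\Omega=(\vartheta_{J_1}\otimes\dots\otimes\vartheta_{J_l})\big(\iota_{I_1}(c_1)\cdots\iota_{I_m}(c_m)\big).\tag{15}$$

If $\alpha$ contains all the $r_i$, this identity holds before the limit, with $k^\alpha_{J_i}(\cdot)\Omega$ in place of $\vartheta_{J_i}$.

In general, choose a cell $L_i$ of $\alpha$ containing $r_i$. For small mesh these cells are disjoint, and they are separated by intervals $J_i'$ whose endpoints tend to those of $J_i$. Expand each $k^\alpha_I(c)$ as a convolution over the pieces $L_i\cap I$ and $J_i'\subset I$. The vector on the left of (15) becomes a finite sum of products of vectors of the two kinds below. The elements of $C$ in this sum do not depend on $\alpha$.

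- Vectors $k^\alpha_{J_i'}(d)\Omega$. These tend to $\vartheta_{J_i}(d)$, by uniform convergence and continuity.
- Vectors $j_{L^1}(\kappa d_1)\cdots j_{L^n}(\kappa d_n)\Omega$, where each interval is $L_i$ or one of the two parts into which $r_i$ cuts it. These tend to $\lambda(d_1\cdots d_n)\Omega$. To see this, split every factor at $r_i$ by (P1), and use
$$\|j_L(b)\Omega-\delta(b)\Omega\|^2=\varphi_L\big((b-\delta(b)1)^*(b-\delta(b)1)\big)\to0\quad\text{as }|L|\to0.$$

The counit property now gives (15).

Let $D_k$ be the span of the limits (15). If $\xi^\alpha$ is a fixed linear combination of the approximating vectors, define
$$k_I(c)\lim\xi^\alpha=\lim k_I^\alpha(c)\xi^\alpha .$$
Suppose $\xi^\alpha\to0$. For any other such combination $\zeta^\alpha$,
$$\langle\zeta^\alpha,k^\alpha_I(c)\xi^\alpha\rangle=\langle k_I^\alpha(c^*)\zeta^\alpha,\xi^\alpha\rangle\to0.$$
So $\lim k_I^\alpha(c)\xi^\alpha$ lies in $D_k$ and is orthogonal to $D_k$, and hence is zero. Thus $k_I(c)$ is well defined, and $k_I$ is a unital \*-homomorphism.

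Properties (P1) and (P2) follow from (15) and the corresponding properties of the maps $\iota_I$. The expectations are the $\chi_I$, which gives (P3). Uniqueness is clear.

### Proof of (ii)

Let $C'$ be the free product of the unital \*-algebras $C$ and $B$. Their coproducts and counits extend to a \*-bialgebra structure on $C'$. Let $\kappa':C'\to B$ extend $\kappa$ and $\mathrm{id}_B$.

The character $(\gamma\kappa')^\alpha_I$ restricts to $(\gamma\kappa)_I^\alpha$ on $C$ and to $\gamma_I$ on $B$. So (c) holds on generators of $C'$, and (i) gives a process $k'$ on $C'$.

On $B$ we have $(j\kappa')^\alpha=j$, and on $C$ we have $(j\kappa')^\alpha=k^\alpha$. Hence $D_{k'}$ contains $D$ and $D_k$, and $k'$ extends both $j$ and $k$. Applying (i) with $c_1\in C$ and $c_2,\dots,c_m\in B$ gives convergence on $D$.

### Proof of (iii)

For $\xi\in K$, let $\xi_I$ be its projection onto $H_I^\circ$. If $\xi=Z_J(b)$, then $\xi_I=Z_{I\cap J}(b)$, read as $0$ if the intersection is empty. By linearity and density, every $\xi\in K$ gives an additive family with $\xi_{[0,T]}=\xi$. The maps $\xi\mapsto\xi_I$ preserve $K$ and $K_\kappa$.

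Put $e(\xi)=\mathcal E_{0,T}(\xi)$. Then
$$\langle e(\xi),e(\zeta)\rangle=\lim\prod_i\big(1+\langle\xi_{I_i},\zeta_{I_i}\rangle\big)=e^{\langle\xi,\zeta\rangle}.$$
So the vectors $e(\xi)$ define an isometric embedding $\Gamma(K)\subset H$, with vacuum $\Omega$.

Let $\mathcal F$ be the closed span of the products $\xi^1\cdots\xi^m$, taken over all partitions of $[0,T]$, with $\xi^i\in\mathbb C\Omega+(K_\kappa\cap H^\circ_{I_i})$. We show that $\Gamma(K_\kappa)=\mathcal F=\overline{D_k}$.

The definition of $\mathcal E$ gives $\Gamma(K_\kappa)\subset\mathcal F$. Conversely, for $\zeta^i\in K_\kappa\cap H^\circ_{I_i}$ and scalars $z_i$,
$$e\Big(\sum z_i\zeta^i\Big)=\prod\mathcal E_{I_i}(z_i\zeta^i).$$
By (6), the $i$-th factor is $\Omega+z_i\zeta^i+O(|z_i|^2)$. Differentiating at $0$ in any subset of the variables gives $\mathcal F\subset\Gamma(K_\kappa)$.

Formulas (7) and (15) give $D_k\subset\mathcal F$. Conversely, by (14) and orthogonality,
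$$Z_I(\kappa c)=\lim\sum_J\big(\vartheta_J(c)-\chi_J(c)\Omega\big),$$
where $J$ runs over the cells of a partition of $I$. Products of such vectors over non-overlapping intervals therefore lie in $\overline{D_k}$. So $\mathcal F\subset\overline{D_k}$.

Finally, take $C=B$ and $\kappa=\mathrm{id}$. Then (a) holds trivially and $k=j$. Hence $H=\Gamma(K)$ for every process. ∎

## 6. Proofs of Theorem C and Corollary D

**Part 1.** If $B$ has no nonzero drift, take $g_t=\delta$. Then (c) is trivial.

Suppose $C$ has no nonzero drift. Given a finite-dimensional subcoalgebra $F\subset C_{\rm sa}$, Lemma 4 applied to $C$ gives $F'$ with $\mathfrak h_{F'}|_F=0$. For small $t-s$, the character $\gamma_{s,t}\kappa$ restricts to an element of $M_{F'}$ near $1$. By (13) it equals $\lambda$ on $F$. So $(\gamma\kappa)^\alpha=\lambda$ on $F$ once the mesh is small, and (c) holds.

**Part 2.** Put $a_I=\varphi_I-\delta$. Then
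$$a_{r,t}-a_{r,s}-a_{s,t}=a_{r,s}\star a_{s,t}.$$
Since $2/p>1$, (Y1) shows that $\Psi$ exists and that, pointwise on $B$,
$$\varphi_{s,t}=\delta+\Psi_t-\Psi_s+O(\omega^{2/p}).\tag{16}$$
In particular, $\Psi_t-\Psi_s=O(\omega^{1/p})$ pointwise.

Let $u$ be any square matrix over $B$ with $\delta(u)=1$, and let $P^u$ be the propagator given by (Y2) for $V_t=\Psi_t(u)$. Being multiplicative, $P^u$ is integrable along every net. By Lemma 2(a),
$$\text{every germ of the form }1+(\Psi_t-\Psi_s)(u)+O(\omega^{2/p})\text{ is integrable, with limit }P^u.\tag{17}$$

Apply this to $\varphi(\kappa v)$, for corepresentation matrices $v$ of $C$. It gives (b), with a limit independent of the net, and
$$\chi_{s,t}=\lambda+(\Psi_t-\Psi_s)\kappa+O(\omega^{2/p}).\tag{18}$$
So $k$ has finite $p$-variation and generating path $\Psi\kappa$. By (7) and (15), $k$ is independent of the net.

**Part 3.** For $u$ as above, let $\overline Y(u)$ be the family (7) with $P=P^u$ and $N=Z(u)$. It is determined by the pair $(\Psi(u),Z(u))$. It also determines that pair: its expectation is $P^u$, and the Riemann sums of $P^u-1$ and of $\overline Y(u)-P^u$ recover $\Psi(u)$ and $Z(u)$.

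Let $v$ be a corepresentation matrix of $B$. By (15), $(k\sigma)^\alpha(v)\Omega=(\vartheta(\sigma v))^\alpha$. By (14), (17), (18) and Lemma 2(b), this converges to $\overline Y(\kappa\sigma v)$.

The family $j(v)\Omega$ is multiplicative, so it equals each of its own products. By (9), (16), (17) and Lemma 2(b), it equals $\overline Y(v)$.

The reverse products therefore recover $j$ exactly when $\Psi(\kappa\sigma v)=\Psi(v)$ and $Z(\kappa\sigma v)=Z(v)$ for all $v$. If $\kappa\sigma=\mathrm{id}$, both conditions hold, and $\lambda\sigma=\delta\kappa\sigma=\delta$ is automatic.

**Part 4.** Take $T=1$, $B=\mathbb C[x]$ and $C=\mathbb C[y]$, with $x,y$ self-adjoint and primitive, and put $\kappa(y)=x^2$. Let $f$ be the classical Takagi–Landsberg function
$$f(t)=\sum_{m\ge0}2^{-m/2}\operatorname{dist}(2^mt,\mathbb Z).$$
It is $\frac12$-Hölder, because $\sum_m2^{-m/2}\min(2^mh,1)\le\mathrm{const}\cdot\sqrt h$. So $j_{s,t}(x)=f(t)-f(s)$ defines a process on $D=\mathbb C$ with $\frac12$-Hölder expectations, and
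$$(j\kappa)^\alpha_{0,1}(y)=\sum_i\big(f(t_i)-f(t_{i-1})\big)^2 .$$

On the dyadic partition of level $n$, the increments are $2^{-n}\sum_{m<n}\pm2^{m/2}$, with signs given by distinct Rademacher functions. By orthogonality, the sum of their squares is $1-2^{-n}$. Adding a fixed finite set of points changes this sum by $O(2^{-n})$. So every partition has refinements whose sum is close to $1$.

On the other hand, the intermediate value theorem lets us subdivide each cell into $N$ parts with equal increments of $f$. This divides the sum by $N$. So every partition also has refinements whose sum is close to $0$, and the refinement net does not converge. ∎

**Proof of Corollary D.** Let $\varphi_{s,t}$ be a continuous convolution hemigroup of states. This means that $\varphi_{r,s}\star\varphi_{s,t}=\varphi_{r,t}$, $\varphi_{t,t}=\delta$, and (P3) holds.

The usual reconstruction [Sch] produces a process with these expectations and does not use stationarity. For each partition, take $B^{\otimes m}$ with the state $\bigotimes_i\varphi_{I_i}$. The coproduct gives state-preserving refinement maps. Apply the GNS construction to the inductive limit. By Theorem B(iii) with $\kappa=\mathrm{id}$, the resulting process acts on a dense subspace of a Fock space, with cyclic vacuum.

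Centre this process by Theorem A, and let $\Psi$ be the generating path of the centred process. By (16) with $p=1$, it is continuous and of bounded variation. Its increments are limits of sums of functionals of the form "state minus $\delta$", so they are generators. Since
$$\exp_\star(\Psi_t-\Psi_s)=\delta+\Psi_t-\Psi_s+O(\omega^2),$$
statements (16) and (17) identify the product in the corollary with the centred hemigroup.

Conversely, let $g$ and $\Psi$ be as in the corollary. By (Y2) and Lemma 2(a), the products converge to a continuous hemigroup. Every factor is a state by the Schoenberg correspondence, so the limits are states. Conjugation by $g$ preserves these properties. ∎
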